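\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\CR}[1]{\mathsf{cr}(#1)}
\newcommand{\MCR}[1]{\mathsf{mcr}(#1)}

\begin{document}
\title[The Minor Crossing Number and the Size of an Excluded Minor]
{The Minor Crossing Number\\ and the Size of an Excluded Minor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{minor crossing number, graph minor, planar decomposition, separator}
\subjclass[2020]{05C10, 05C62, 05C83}

\begin{abstract}
We prove that every $K_t$-minor-free graph $G$ has minor crossing number
$O(t^2|V(G)|)$, which is best possible. More generally, if $H$ has $m$ edges and
no isolated vertex, then every $H$-minor-free graph $G$ has minor crossing
number $O(\Phi(H)\,|V(G)|)$, where
$\Phi(H)=\sum_{uv\in E(H)}\log\frac{4m}{\deg(u)\deg(v)}$. This is tight for
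every large graph $H$ that is complete bipartite, is regular of degree at least
$3$, or has average degree at least $\log|V(H)|$.
\end{abstract}
\maketitle

\section{Introduction}

The \emph{crossing number} $\CR{G}$ of a graph\footnote{Graphs are finite and
simple unless stated otherwise. We write $|G|$ for the number of vertices, and
$N(X)$ for the set of vertices outside $X$ with a neighbour in $X$. Logarithms
are binary, and $\log^+x=\max\{\log x,0\}$. Implicit constants never depend on
the excluded minor.} $G$ is the least number of crossings with which $G$ can be
drawn in the plane. It can be quadratic in $|G|$ even for cubic graphs, but it
is linear for many structured classes of bounded degree. Djidjev and
Vrt'o~\cite{DV} proved the tight bound $O(g\Delta|G|)$ for graphs of orientable
genus $g$ and maximum degree $\Delta$. For graphs that exclude a
minor\footnote{A \emph{model} of $F$ in $G$ is a family of disjoint nonempty
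connected sets $B_v\subseteq V(G)$, one for each $v\in V(F)$, with an edge
between $B_u$ and $B_v$ whenever $uv\in E(F)$. If there is a model then $F$ is a
\emph{minor} of $G$. If some vertices $v$ of $F$ have been placed at distinct
vertices of $G$, then the model is \emph{rooted} if each such $B_v$ contains the
position of $v$.} $H$, Wood and Telle~\cite{WT} obtained $c(H)\Delta^2|G|$.
Dujmovi\'c, Kawarabayashi, Mohar and Wood~\cite{DKMW} reduced $\Delta^2$ to
$\Delta$.

\subsection{Minor Crossing Number}

The \emph{minor crossing number} $\MCR{G}$, introduced by Bokal, Fijav\v{z} and
Mohar~\cite{BFM}, is the least value of $\CR{G'}$ over all graphs $G'$ that have
$G$ as a minor. For this parameter, Bokal, Fijav\v{z} and Wood removed the
dependence on the degree.

\begin{theorem}[\cite{BFW}]\label{thm:old}
For each graph $H$, there is a number $c(H)$ with $\MCR{G}\le c(H)|G|$ for all
$H$-minor-free graphs $G$.
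\end{theorem}

We study how $c(H)$ grows. The proof of Theorem~\ref{thm:old} rests on the graph
minor structure theorem, and its constant depends on the number of apex vertices
and the width of the vortices. Gorsky, Seweryn and Wiederrecht~\cite{GSW} bounded
these parameters by $O(|H|^{2300})$, so this route gives at best a polynomial of
very high degree. We know of no better published bound.

Throughout, $H$ has $h$ vertices, $m\ge1$ edges and no isolated vertex. Define
\[
\Phi=\Phi(H):=\sum_{uv\in E(H)}\log\frac{4m}{\deg(u)\deg(v)}.
\]
Since $\sum_{uv}\deg(u)\deg(v)\le2m^2$ and
$\sum_v\deg(v)\log\deg(v)\ge2m\log(2m/h)$, concavity gives
$m\le\Phi\le m\log(h^2/m)$. Our main result is the following.

\begin{theorem}\label{thm:main}
There is an absolute constant $c$ such that every $H$-minor-free graph $G$
satisfies
\[
\MCR{G}\;\le\;c\,\Phi(H)\,|G|\;\le\;c\,m\log(h^2/m)\,|G|.
\]
\end{theorem}

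\begin{theorem}\label{thm:lower}
If $m$ exceeds an absolute constant, then some cubic $H$-minor-free graph $G$
has $\MCR{G}=\Omega\bigl(\max\{m,\,\Phi(H)-h\log h\}\cdot|G|\bigr)$.
\end{theorem}

Thus for large $H$ the best value of $c(H)$ is $\Theta(t^2)$ if $H=K_t$, is
$\Theta(st)$ if $H=K_{s,t}$, and is $\Theta(dh\log(2h/d))$ if $H$ is $d$-regular
with $d\ge3$. It is $\Theta(\Phi(H))$ for every $H$ of average degree at least
$\log h$. For other sparse graphs the two theorems leave an additive gap of
$O(h\log h)$, which we do not close.

The closest result with sharp dependence on the minor is the $O(t\sqrt{|G|})$
separator theorem for $K_t$-minor-free graphs. It was conjectured by Alon,
Seymour and Thomas~\cite{AST}, and was recently proved by Lin~\cite{Lin} and by
Conroy, Le and Spalding-Jamieson~\cite{CLS}. Drawing $G$ by recursive separation
costs $O(t^2|G|)$ crossings on each of $\log|G|$ levels. The structure theorem
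lets us reduce the number of levels to $O(\log t)$. Our main step is to show
that these levels together cost only a constant times the bound for one level.

\section{Planar Decompositions}

A \emph{decomposition} of $G$ is a graph $D$ whose vertices, called \emph{bags},
are subsets of $V(G)$, possibly repeated. The bags containing any given vertex
must induce a nonempty connected subgraph, and each edge of $G$ must lie in a
bag. It is a \emph{planar} or \emph{tree} decomposition if $D$ is planar or a
tree. Planar decompositions are the main tool in \cite{BFW,WT}, where they are
measured by their largest bag. We use instead the \emph{cost}
$\sum_X(1+\deg_DX)\,|X|^2$, summed over all bags $X$.

\begin{lemma}\label{lem:draw}
If $G$ has a planar decomposition of cost $s$, then $\MCR{G}=O(s)$.
\end{lemma}

\begin{proof}
Replace each bag of degree $d>3$ by a path of $d$ copies, so that $D$ is planar
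and subcubic. Thicken its vertices to discs and its edges to ribbons. In the
disc of $X$ draw pairwise crossing segments, one for each $v\in X$. Along the
ribbon $XY$ draw disjoint strands, one for each $v\in X\cap Y$, and join both
ends of each strand straight to the segments of $v$. The disc of $X$ has
$O(|X|^2)$ crossings, and the curves of $v$ form a connected graph. For each
edge $uv$, add a short uncrossed edge beside a crossing of segments of $u$ and
$v$. The graph drawn has $G$ as a minor.
\end{proof}

The next two sections prove the following lemma, without the structure theorem.

\begin{lemma}\label{lem:local}
Fix a constant $\alpha$. Let $G$ be $H$-minor-free with treewidth at most
$(4m)^\alpha$, and let $Z\subseteq V(G)$. Then $G$ has a tree decomposition of
cost $O(\Phi|G|+|Z|^2)$ in which $Z$ is a bag.
\end{lemma}

\section{Separators and Rooted Minors}

As in \cite{AST,PRS,Le}, we build a model while shrinking a large connected set.

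\subsection{Tight Sets}

A \emph{host} is a graph $J$ with positive integer vertex weights $c$, a set $Q$
of \emph{counted} vertices, and a number $n\ge a(V(J))$. Here
$a(X):=\sum_{v\in X\cap Q}c(v)^2$ is the \emph{area} of $X$, and
$c(X):=\sum_{v\in X}c(v)$. Subgraphs of a host keep the same $n$. A set is
\emph{large} if it is connected and has area greater than $n/2$. Any two large
sets intersect. The host is \emph{$w$-solid} if $J-X$ has a large component
whenever $c(X)\le w$.

Given $\lambda>0$, put $p(C):=c(N(C))+a(C)/\lambda$. A large set $C$ is
\emph{tight} if $p(C')>p(C)$ for every large $C'\subsetneq C$. In that case
\begin{equation}\label{eq:tight}
c(N(C'))\ge c(N(C))+a(C\setminus C')/\lambda
\quad\text{for every large }C'\subseteq C.
\end{equation}
In particular, a large component of $J[C]-S$ misses area at most $\lambda c(S)$
of $C$. A \emph{best} subset of a set is a large subset that minimises $p$, and
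subject to this is minimal. It is tight.

\begin{lemma}\label{lem:paths}
Let $J$ be $w$-solid and $C$ tight. Let $\emptyset\ne T\subseteq C$ with
$p(C)+c(T)\le w$, and let $C'$ be a best subset of $C\setminus T$. Then
$0<p(C')-p(C)\le c(T)$. There is a family of paths ending in $N(C')$, with
$c(v)$ of them starting at each $v\in N(C)$ and all their other vertices in
$C\setminus C'$. Each vertex $v$ is on at most $c(v)$ paths, and their union has
no directed cycle. If $T=\{y\}$, then the family can be chosen to include
$\lceil p(C')-p(C)\rceil$ further paths starting at $y$.
\end{lemma}

\begin{proof}
For the first claim, compare $C'$ with the large component of $J[C]-T$. Consider
the network on $N(C)\cup(C\setminus C')$ with vertex capacities $c$ and no arcs
entering $N(C)$. Suppose that $S$ cuts $N(C)$ from $N(C')$. Then the component
$C''$ of $J-S$ containing $C'$ lies in $C$, so
$c(S)\ge c(N(C))+p(C'')-p(C)$. Here $p(C'')\ge p(C)$, and $p(C'')\ge p(C')$ if
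$S$ also cuts $T$ from $N(C')$. Take an integral flow saturating $N(C)$, augment
it from $y$ if $T=\{y\}$, and cancel cycles.
\end{proof}

Given disjoint connected sets $B_z$ outside $C$, the \emph{load} of $B_z$ is
$c(B_z\cap N(C))$. If the host is \emph{unweighted} ($c\equiv1$), then the paths
of Lemma~\ref{lem:paths} are disjoint, and we have two ways to replace $C$ by
$C'$.
\begin{itemize}
\item To \emph{remove} $T$, extend the sets $B_z$ along the paths that avoid
$T$. This raises $p$ by at most $|T|$, and the total load lost is at most $|T|$.
\item To \emph{grow} a set $B_z$ of positive load, take $T=\{y\}$ with $y$
adjacent to $B_z$, and use all the paths. This raises $p$ by at most $1$, raises
the load of $B_z$, and lowers no load.
\end{itemize}

In an unweighted host, the \emph{rank} of a set $Z$ is the least value of
$|N(C)|$ over large sets $C$ disjoint from $Z$ (infinite if there is none). By
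Menger's theorem, for any such $C$ there are that many disjoint paths from $Z$
to $N(C)$ in $J-C$. Call $Z$ \emph{free} if its rank is $|Z|$.

\begin{lemma}\label{lem:free}
Let $J$ be an unweighted host.\\
\textup{(a)} If $C$ is tight, then each $Z\subseteq N(C)$ is free in
$J[C\cup Z]$.\\
\textup{(b)} If $J$ is $2t$-solid, then there is a set $W$ of $t$ vertices such
that, whenever $|S|<t$, at most $|S|$ vertices of $W$ lie outside the large
component of $J-S$. In particular, $W$ is free.\\
\textup{(c)} If $Z$ is free and $J[Q]$ is $2|Z|$-solid, then each vertex
$v\notin Q\cup Z$ can be deleted, or contracted into a neighbour, so that $Z$
remains free.
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{eq:tight}.

For (b), take a minimal large set $C$ with $|N(C)|\le t$, and put $W=N(C)$. By
minimality $|W|=t$, and the large component of $J-S-W$ has at least $t$
neighbours. Each of them is in $S$, or is a vertex of $W$ in the large component
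of $J-S$.

For (c), let $\mathcal C$ be the family of large sets that avoid $Z$ and have
exactly $|Z|$ neighbours, and let $C$ be a minimal member. If $C'\in\mathcal C$,
then $|N(C\cap C')|\le|Z|$ by submodularity, and $C\cap C'$ has a large
component by solidity. Hence $C\subseteq C'$. Fix $|Z|$ disjoint paths from $Z$
to $N(C)$. For every $C'\in\mathcal C$, the set $N(C')$ consists of one vertex
from each path. If $v$ is on no path, delete it. Otherwise contract it into its
predecessor $u$. If $Z$ ceased to be free, then some $C'\in\mathcal C$ would
have $v\in N(C')$ in the first case, and $u,v\in N(C')$ in the second. Both are
impossible.
\end{proof}

The key step in \cite{CLS,Lin} is that $d$ sets, each containing a $1/d$
fraction of an expander, are met by a short walk. We need a version with weights
and unequal sets. Its proof is a dual form of their argument, which also visits
the sets in random order.

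\begin{lemma}\label{lem:hit}
Let $J$ be $w$-solid, and let $C\subseteq Q$ be tight, with $2p(C)\le w$ and
$c\le\lambda$ on $C$. Let $X_0,\dots,X_d\subseteq N(C)$ satisfy
$c(X_i)\ge\pi_in/\lambda$, where $0<\pi\le\pi_i\le\frac12$. Suppose that
$X_1,\dots,X_d$ are disjoint and $\pi_1+\dots+\pi_d\le\frac12$. Then some
connected set $T\subseteq C$ with
\[
c(T)=O\Bigl(\lambda\sum_{i=1}^d\log\frac1{d\pi_i}\Bigr)
\]
contains a neighbour $t_i$ of $X_i$ for $1\le i\le d$. Moreover, each $t_i$ is
joined to a neighbour of $X_0$ by a path in $C$ of weight
$O(\lambda\log\frac1\pi)$.
\end{lemma}

\begin{proof}
If $Y\subseteq C\cup N(C)$ and $a(Y\cap C)\le n/2$, then $S=N(Y)\cap C$
satisfies
\begin{equation}\label{eq:expand}
c(S)\ge c(Y\setminus C)+a(Y\cap C)/\lambda.
\end{equation}
Indeed, we may assume $c(S)\le p(C)$. The large component of $J[C]-S$ then
avoids $Y$ and has its neighbours in $S\cup(N(C)\setminus Y)$, so
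\eqref{eq:tight} applies.

Call $f\colon C\to\mathbb R$ \emph{smooth} if $f(v)\le f(u)+c(v)$ for all
adjacent $u,v$. A neighbour $v\in C$ of $\{f\le r\}$ then has
$f(v)-c(v)\le r<f(v)$. Integrating \eqref{eq:expand} over an interval of length
$\lambda$ gives $a\{f\le r+2\lambda\}\ge2\,a\{f\le r\}$ whenever
$a\{f\le r+\lambda\}\le n/2$. The function $c-f$ is also smooth. So, if $\bar f$
is a median value of $f$ with respect to area, then
\begin{equation}\label{eq:tail}
a\{|f-\bar f|>(2j+1)\lambda\}\le2^{-j}n\qquad(j=0,1,2,\dots).
\end{equation}

Let $g_i(v)$ be the least weight of a path in $C$ from a neighbour of $X_i$ to
$v$. Let $I=\{0\}$ or $\emptyset\ne I\subseteq\{1,\dots,d\}$, and put
$g=\min_{i\in I}g_i$. Apply \eqref{eq:expand} to
$\bigcup_{i\in I}X_i\cup\{g\le r\}$ and integrate over $r\in[0,\lambda]$. This
gives $a\{g\le2\lambda\}\ge n\sum_{i\in I}\pi_i$. The case $I=\{0\}$ and
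\eqref{eq:tail} show that $a\{g_0>r_0\}\le\pi n/2$ for some
$r_0=O(\lambda\log\frac1\pi)$. By the fractional form of Hall's theorem, there
are measures $\nu_1,\dots,\nu_d$ with sum at most $a$, such that $\nu_i$ has
mass $\pi_in/2$ and is supported on $\{g_i\le2\lambda,\ g_0\le r_0\}$.

For smooth $f$, let $D_i(f)$ be the $\nu_i$-average of $|f-\bar f|$. By
\eqref{eq:tail} and convexity, $\sum_i\pi_i2^{D_i(f)/4\lambda}=O(1)$. Hence, for
every set $I$ of $j$ indices,
\begin{equation}\label{eq:dev}
\frac1j\sum_{i\in I}D_i(f)\le
O(\lambda)+\frac{4\lambda}{j}\sum_{i\in I}\log\frac1{j\pi_i}.
\end{equation}
Let $f_I(v)$ be the least weight of a connected subset of $C$ that contains $v$
and, for each $i\in I$, a neighbour of $X_i$ with $g_0\le r_0+2\lambda$. This
function is smooth, and $f_{I+i}\le f_I+2\lambda$ on the support of $\nu_i$. So
\[
\bar f_{I+i}-\bar f_I\le2\lambda+D_i(f_I)+D_i(f_{I+i}).
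\]
Add the indices in uniformly random order. At step $j$, the new index $i$ is
uniform among $d-j+1$ indices given $I$, and uniform among $j$ indices given
$I+i$. Taking expectations and summing \eqref{eq:dev},
\[
\bar f_{\{1,\dots,d\}}\le
O(\lambda d)+8\lambda\Bigl(\sum_{i=1}^d\log\frac1{\pi_i}-\log d!\Bigr).
\]
The result follows, since $d!\ge(d/e)^d$ and $\sum_i\log\frac1{d\pi_i}\ge d$.
\end{proof}

\subsection{Patterns}

We now place $H$ in a class of graphs that can be cut into smaller graphs of the
same kind. Put $\ell:=\log4m$. Let $U$ be the set of \emph{hubs}, the vertices
of $H$ of degree at least $m^{1/3}$. Thus $|U|\le2m^{2/3}$. For
$I\subseteq V(H)$ put
\[
\phi(I):=\sum_{u\in I}\phi_u(I),\qquad
\phi_u(I):=3+\log^+\frac{2m}{|I|\deg_H(u)}\le3+\ell.
\]
For $I'\subseteq I$ we have
$|I\setminus I'|\log(|I|/|I\setminus I'|)\le\frac32|I'|$, and so
\begin{equation}\label{eq:phi}
\phi(I\setminus I')\le\phi(I)-\tfrac12\sum_{u\in I'}\phi_u(I).
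\end{equation}
A \emph{$k$-pattern} is a graph $F$ with at most $k$ vertices designated as
\emph{roots}, such that:
\begin{itemize}
\item $U$ is an independent set of roots;
\item $F-U$ has at most $k$ edges, and their ends are roots;
\item $\sum_{v\notin U}\phi(N_F(v)\cap U)\le k\ell$; and
\item $0<\phi(N_F(v))\le\ell$ for each non-root $v$.
\end{itemize}
Note that $F$ has at most $k\ell$ edges.

\begin{lemma}\label{lem:pattern}
\textup{(a)} $H$ is a minor of a $k_0$-pattern, for an integer
$k_0=\Theta(\Phi/\ell)$.\\
\textup{(b)} If $1\le R\le k/m^{2/3}$, then there is an integer $s=\Theta(k/R)$
such that every $k$-pattern is a union of subgraphs $F_1,\dots,F_R$ with the
following properties. Each non-root is in only one of them, and attaching a new
pendant root $z'$ to each root $z$ of $F_i$ gives an $s$-pattern.
\end{lemma}

\begin{proof}
(a) Since $\log^+x\le\log x+1/x$, we have $\sum_v\phi(N_H(v))\le8\Phi$. Each
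edge of $H-U$ contributes at least $\ell/3$ to this sum. Delete the edges
between hubs. For each hub $u$, add a vertex adjacent to $u$ and to the hubs
that were adjacent to $u$. The new graph has $H$ as a minor. Take as roots the
hubs, the ends of the edges of $H-U$, and the other vertices $v$ with
$\phi(N(v))>\ell$. By \eqref{eq:phi} this is an $O(\Phi/\ell)$-pattern.

(b) Each term $\phi(N(v)\cap U)$ is $O(k\ell/R)$. So the vertices outside $U$
can be divided greedily into $R$ groups, each with $O(k/R)$ roots and with these
terms summing to $O(k\ell/R)$. Divide the edges that avoid $U$ evenly into $R$
groups. Let $F_i$ consist of $U$, the $i$-th group of vertices with their edges
to $U$, and the $i$-th group of edges with their ends.
\end{proof}

\begin{lemma}\label{lem:embed}
There is a constant $\gamma$ with the following property. Let $F$ be a
$k$-pattern with $k\le k_0$. Let $J$ be a host such that $J[Q]$ is $w$-solid,
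where $w^2\ge\gamma k\ell n$.\\
\textup{(a)} $J$ contains a model of $F$.\\
\textup{(b)} If $J$ is unweighted and the roots are placed in a free set $Z$
with $|Z|\le k$, then $J$ contains a rooted model of $F$.
\end{lemma}

\begin{proof}
We use constants $1\ll\gamma_1\ll\gamma_2\ll\gamma$. Put
$\lambda=\sqrt{n/(\gamma_2k\ell)}$, so that $w\ge27n/\lambda$. The counted
vertices of weight greater than $\lambda$ have total weight at most $n/\lambda$.
In particular $\lambda\ge1$, by solidity. For (a), replace $J$ by $J[Q]$, let
$C$ be a best set avoiding these vertices, and put $B_z=\emptyset$ for each root
$z$. For (b), assume by Lemma~\ref{lem:free}(c) that $V(J)=Q\cup Z$. Let $C$ be
a best set avoiding $Z$, and let the sets $B_z$ be disjoint paths from the roots
to $N(C)$.

For each root $z$, let
\[
\pi_z=\frac1{8k}+\frac{\deg_F(z)}{16k\ell}+\frac{\deg_H(z)}{8m},
\qquad \kappa_z=\frac{\pi_zn}{\lambda},
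\]
where the last term of $\pi_z$ is present only for hubs. Then
$\sum_z\pi_z\le\frac12$ and
$\kappa_z\ge\gamma_2\lambda(\ell+\deg_F(z))/16$.

Initially all roots are \emph{inactive} and all edges of $F$ are \emph{missing}.
For $v\notin U$, let $I_v$ be the set of hubs joined to $v$ by missing edges.
Define
\[
\Pi=\sum_{v\notin U}\phi(I_v)
+\ell\,\#\{\text{roots }v\notin U:I_v\ne\emptyset\}
+\ell\,\#\{\text{missing edges of }F-U\}\le3k\ell .
\]
Let $x_z$ be the load of $B_z$, and put
\[
\psi_z(x)=\frac{(4\kappa_z-x)_+^2}{2\kappa_z}+\frac{(\kappa_z-x)_+^2}{4\lambda},
\]
where the second term is present only when $z$ is active. This function is
non-increasing and its derivative is $(1/\lambda)$-Lipschitz. Its slope is at
most $-1$ on $[0,3\kappa_z]$ and at least $-3$ on $[\kappa_z,\infty)$. The
potential
\[
\Psi=p(C)+a(C)/\lambda+4\gamma_1\lambda\Pi+\sum_z\psi_z(x_z)
\]
is initially at most $9n/\lambda\le w/3$. It will never increase, so
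Lemmas~\ref{lem:paths} and~\ref{lem:hit} remain applicable.

With weights, the paths of Lemma~\ref{lem:paths} may intersect. We resolve this
by a random rounding of the kind used for confluent flows~\cite{CRS}. Label each
path that starts in $B_z$ by the root $z$, and discard unlabelled paths. Process
the vertices of $C\setminus C'$ on these paths in topological order. At $v$,
choose a uniformly random path through $v$, say with label $z$. Add $v$ to
$B_z$, and relabel every path through $v$ by $z$. The sets $B_z$ stay disjoint
and connected. The number $y_z$ of paths labelled $z$ changes by an amount of
mean zero, and the variances sum to at most $c(v)^2$. So for some choice,
$\sum_z\psi_z(y_z)$ rises by at most $c(v)^2/\lambda$. The decrease in the term
$a(C)/\lambda$ pays for this. At the end, each new load is at least $y_z$. We
may therefore account for $\Psi$ as though no path were relabelled.

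Repeat the first applicable step below until $F$ has a model.

\emph{Reset.} If $x_z=0$ and $B_z\ne\emptyset$, then empty $B_z$ and make $z$
inactive. Discard the sets of its non-root neighbours, and declare missing all
edges at $z$ or at these neighbours. If $z$ was inactive, then $\Pi$ is
unchanged. Otherwise $\Pi$ rises by $O(\ell\deg_F(z))$, while $\psi_z(0)$ falls
by $\kappa_z^2/4\lambda\ge\gamma_2^2\lambda\ell\deg_F(z)/256$.

\emph{Grow.} If $x_z<2\kappa_z$, choose $y\in C$ adjacent to $B_z$, or arbitrary
if $B_z$ is empty. Apply Lemma~\ref{lem:paths} with $T=\{y\}$, and label the
further paths by $z$. The fall in $\psi_z$ pays for the rise in $p$.

\emph{Connect.} Now every $x_z\ge2\kappa_z$. Make all roots active, which does
not change $\Psi$. We apply Lemma~\ref{lem:hit} to the sets $B_z\cap N(C)$,
noting that $\log(1/\pi_z)=O(\ell)$. In each case below we find a set $T$ with
$c(T)\le\gamma_1\lambda\delta$ that lowers $\Pi$ by at least $\delta$, for some
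$\delta\le\ell$.
\begin{itemize}
\item If a non-root $v$ has no set, let $B_v=T$ be adjacent to $B_u$ for all
$u\in N_F(v)$. Here $\delta=\phi(N_F(v))$.
\item If an edge $uz$ of $F-U$ is missing, add to $B_z$ a set $T$ adjacent to
$B_u$ and $B_z$. Here $\delta=\ell$.
\item Otherwise $I_z\ne\emptyset$ for some root $z$. Take a connected set of
weight $O(\lambda\phi(I_z))$ containing a neighbour $t_u$ of $B_u$ for each
$u\in I_z$, with $X_0=B_z\cap N(C)$. By cutting a spanning tree, cover it by at
most $\lceil\phi(I_z)/\ell\rceil$ connected sets of weight $O(\lambda\ell)$. One
of them contains all the $t_u$, or contains vertices $t_u$ with
$\sum\phi_u(I_z)\ge\ell/2$. Join it to $B_z$ by a path of weight
$O(\lambda\ell)$ to obtain $T$, and add $T$ to $B_z$. By \eqref{eq:phi} we may
take $\delta=\ell/4$.
\end{itemize}
Apply Lemma~\ref{lem:paths} and discard the at most $c(T)$ paths that meet $T$.
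Since $c(T)\le\kappa_z$ for all $z$, each root keeps at least $\kappa_z$ paths.
So $p+\sum_z\psi_z$ rises by at most $4c(T)$, which the fall in $\Pi$ pays for.

The last two steps shrink $C$, so the process ends. In an unweighted host no
path is relabelled, so in (b) no load reaches zero and the model is rooted.
\end{proof}

\begin{lemma}\label{lem:route}
There is a constant $\gamma$ with the following property. Let $J$ be an
unweighted host such that $J[Q]$ is $w$-solid. Let a free set $Z$ be partitioned
into $X_1,Y_1,\dots,X_r,Y_r$ with $|X_i|=|Y_i|$. If $w^2\ge\gamma n|Z|\log2r$,
then $J$ has $|Z|/2$ disjoint paths, each joining $X_i$ to $Y_i$ for some $i$.
\end{lemma}

\begin{proof}
Put $k=|Z|/2$, $\lambda=10n/w\ge1$ and $\kappa_j=w/(100\sqrt{jk})$. Start with
$C$ and sets $B_z$ ($z\in Z$) as in Lemma~\ref{lem:embed}(b). When $j$ paths
remain to be found, grow the set of each unmatched $z$ to load at least
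$\kappa_j$. For some $i$, both $X_i$ and $Y_i$ have at least $j/r$ unmatched
vertices. Lemma~\ref{lem:hit}, with $d=2$ and $\pi_1=\pi_2=\sqrt{j/k}/(10r)$,
gives a connected set $T$ that joins the sets of two of them, one on each side.
It satisfies $|T|=O(\lambda\log(2rk/j))\le\kappa_j/2$. Remove $T$, which leaves
the other unmatched vertices with positive load. Throughout,
$p\le|Z|+w/10+5\sum_j\kappa_j\le w/3$.
\end{proof}

A \emph{separation} is a pair $(A_1,A_2)$ of sets covering the vertices, with no
edge between $A_1\setminus A_2$ and $A_2\setminus A_1$. Its \emph{order} is
$|A_1\cap A_2|$, and it is \emph{$Y$-balanced} if $|Y\cap A_i|\ge|Y|/3$ for
$i=1,2$. The next lemma extends the separator theorem of \cite{CLS,Lin} to
weights and to general $H$. For weighted graphs with $H$ fixed, see \cite{WTW}.

\begin{lemma}\label{lem:sep}
For every $H$-minor-free graph $J$ with positive integer weights $c$, and every
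$Y\subseteq V(J)$, there is a $Y$-balanced separation with
$c(A_1\cap A_2)=O\bigl(\sqrt{\Phi\sum_vc(v)^2}\bigr)$.
\end{lemma}

\begin{proof}
Count all vertices and put $n=a(V(J))$. By Lemmas~\ref{lem:pattern}(a)
and~\ref{lem:embed}(a), deleting weight $O(\sqrt{\Phi n})$ leaves components of
area at most $n/2$. Repeat inside the component containing more than half of
$Y$, as long as there is one. The bounds form a geometric series. Then group the
components into two sides.
\end{proof}

\section{Tree Decompositions}

In this section $G$ and $Z$ are as in Lemma~\ref{lem:local}. A graph $J$ is
\emph{measured by} a graph $Q$ if we regard it as an unweighted host in which
the vertices of $Q$ are counted and $n=|Q|$. By default a graph is measured by
itself.

Dvo\v{r}\'ak and Norin~\cite{DN} proved that a graph has treewidth at most $15t$
if each subgraph $J$ has a $V(J)$-balanced separation of order at most $t$. So a
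graph of treewidth at least $w$ has a $(w/16)$-solid subgraph. With
Lemma~\ref{lem:sep}, it also follows that each $J\subseteq G$ has treewidth
$O(\sqrt{\Phi|J|})$.

\subsection{Critical Parts}

Put $w_i=8^iw_0$, where $w_0$ is an integer and $w_0/\Phi$ is about a
sufficiently large absolute constant. Then any $8w_i$ vertices of $G$ induce
treewidth less than $w_i$. We may assume $|G|\ge w_0$, since otherwise the two
bags $V(G)$ and $Z$ suffice.

A \emph{part} is a set $P$ together with a \emph{boundary}
$\partial P\subseteq P$, which includes each vertex of $P$ that has a neighbour
outside $P$. \emph{Splitting} $P$ along a separation $(A_1,A_2)$ of $G[P]$ gives
the parts $A_i$ with boundaries $(\partial P\cap A_i)\cup(A_1\cap A_2)$. Start
from $V(G)$ with boundary $Z$. Any sequence of splits gives a subcubic tree
decomposition, with a bag $\partial P\cup(A_1\cap A_2)$ for each split, a bag
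$P$ for each unsplit part, and a bag $Z$. If neither of two parts descends from
the other, then they share only vertices in both boundaries. Recall that a graph
of treewidth less than $t$ has a $Y$-balanced separation of order at most $t$,
for every $Y$.

We split in stages, with $i$ decreasing to $0$. Stage $i$ receives parts with
treewidth less than $8w_i$ and $|\partial P|\le1600w_i$. We begin with the least
$i\ge0$ for which $V(G)$ qualifies. To each part we apply the first applicable
rule below, for as long as possible. All separations have order at most $8w_i$.
\begin{enumerate}
\item[(i)] If $|\partial P|>200w_i$, split along a $\partial P$-balanced
separation.
\item[(ii)] If both sides of some separation have treewidth at least $w_i$,
split along it.
\item[(iii)] If $P$ has treewidth at least $w_i$, use at most three splits to
obtain parts of treewidth less than $w_i$.
\end{enumerate}
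To carry out (iii), take a subcubic tree decomposition of width less than
$8w_i$. Orient each edge away from a side of treewidth less than $w_i$, and
split off the branches at a sink. A part of stage $i$ is \emph{critical of level
$i$} if it has treewidth at least $w_i$ and its children do not. Let $\nu_i$ be
the number of these parts. Only $O(\ell)$ levels occur.

\begin{lemma}\label{lem:split}
$G$ has a tree decomposition of cost $O(\Phi|G|+|Z|^2+\sum_i\nu_iw_i^2)$ in
which $Z$ is a bag.
\end{lemma}

\begin{proof}
Let $N_i$ be the number of parts after stage $i$. Rules (ii) and (iii) are each
used at most $\nu_i$ times. Rule (i) lowers $\sum_P(|\partial P|-66w_i)_+$ by at
least $50w_i$, and any other split raises it by at most $16w_i$. Hence
$N_i\le33N_{i+1}+O(\nu_i)$. Since $33<64$, the sum $\sum_iN_iw_i^2$ satisfies
the stated bound. The bags of stage $i$ have size $O(w_i)$.

After stage $0$, split each part with $|P|>200w_0$ along a separation of order
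at most $w_0$, and repeat. Make it $\partial P$-balanced if
$|\partial P|>200w_0$, and $P$-balanced otherwise. Each split lowers
$\sum_P\bigl((|P|-66w_0)_++(|\partial P|-66w_0)_+\bigr)$ by at least $60w_0$. So
this adds $O(N_0+|G|/w_0)$ bags of size $O(w_0)$.
\end{proof}

\subsection{Witnesses}

Because degrees are unbounded, one vertex may lie in many critical parts of the
same level. The next lemma shows that few parts depend on such vertices. This is
where weights are needed.

\begin{lemma}\label{lem:share}
Let $L\ge1$, and let $w/\Phi$ be at least a sufficiently large constant.
Consider a family of $w$-solid subgraphs of $G$. Suppose that each has
$O(Lw^2/\Phi)$ vertices, of which $O(w)$ lie in other members. Then any set $Y$
has rank greater than $w/2$ in only $O(L|Y|/w)$ members.
\end{lemma}

\begin{proof}
Let $M=\gamma L$ for a large constant $\gamma$. We may assume that
$q:=Lw^2/\Phi\ge Mw$. Put $u=100|Y|/w$ and
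$\rho(u)=\frac w2(1-\frac12u^{-1/4})$. If $u\le25$, then $Y$ has rank at most
$w/4$ in every member. We prove by induction on $|Y|$ that, for $u\ge1$, the
rank exceeds $\rho(u)$ in at most $M(u-u^{3/4})$ members.

Suppose not. Then $u>25$. Keep exactly $\lfloor M(u-u^{3/4})\rfloor+1\le Mu$
such members. Let $Y^+$ consist of $Y$ and the vertices that lie in more than
$M$ of them, so $|Y^+|=O(|Y|)$. Give each vertex of $Y^+$ weight
$\lceil\sqrt{Muq/|Y|}\rceil$. Give each other vertex of the members a weight
equal to the number of members containing it. The total area is $O(Muq)$.
Lemma~\ref{lem:sep} gives a $Y$-balanced separation $(A_1,A_2)$ of the subgraph
on these vertices, such that $S=A_1\cap A_2$ satisfies
\[
c(S)=O(w\sqrt{MLu}),\qquad|S\cap Y^+|=O(\sqrt{\Phi|Y|}).
\]
Put $Y_i=(Y\cap A_i)\cup(S\cap Y^+)$ and $u_i=100|Y_i|/w$. Then
$u/3\le u_i\le3u/4$ and $u\le u_1+u_2\le u+\sqrt u/50$. Hence
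$u_1^{3/4}+u_2^{3/4}\ge1.17u^{3/4}$.

Only $O(\sqrt{ML}\,u^{3/4})$ members have more than $\rho(u)-\rho(3u/4)$
vertices in $S\setminus Y^+$. In each other member, some $Y_i$ has rank greater
than $\rho(u_i)$. For otherwise there are large sets $C_1$ and $C_2$ in this
member, each with at most $\rho(u)$ neighbours, such that $C_i$ avoids
$Y_i\cup S$. They intersect, so both lie in the same side $A_i$. Then $C_i$
avoids $Y$, contrary to the choice of the member. By induction, the number of
members kept is at most
\[
M\bigl(u+\sqrt u/50-1.17u^{3/4}\bigr)+O(\sqrt{ML}\,u^{3/4})\le M(u-u^{3/4}),
\]
a contradiction.
\end{proof}

In each critical part $P$ of level $i$, choose a $(w_i/16)$-solid subgraph
$Q^*$. By Lemmas~\ref{lem:pattern}(a) and~\ref{lem:embed}(a),
$|Q^*|=\Omega(w_i^2/\Phi)$. So we can assign it a \emph{class}
$L\in\{2,4,8,\dots\}$ with $|Q^*|=\Theta(Lw_i^2/\Phi)$. Fix a level and a class,
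and let $Y$ be the set of vertices lying in more than $\gamma L$ of these
subgraphs. For a large constant $\gamma$, Lemma~\ref{lem:share} shows that $Y$
has rank at most $w_i/32$ in at least half of them. In each of those, take a
best set avoiding $Y$, with $\lambda=64|Q^*|/w_i$. We call the subgraph $Q$ that
it induces a \emph{witness} of \emph{strength} $w:=w_i/384$. The following hold,
with $b$ an absolute constant. The first comes from \eqref{eq:tight}.
\begin{enumerate}
\item[(W1)] If $|X|\le w$, then some component of $Q-X$ misses at most
$|X||Q|/(3w)$ vertices of $Q$.
\item[(W2)] $|Q|=\Theta(Lw^2/\Phi)$, \ $|\partial P|\le bw\le|Q|/4$, \ and
$w\ge2\cdot8^ik_0\ell$.
\item[(W3)] Each vertex lies in $O(L)$ witnesses of a given level and class $L$.
\end{enumerate}
Moreover,
\begin{equation}\label{eq:sum}
\sum_i\nu_iw_i^2=O\Bigl(\sum_L\frac\Phi L\sum_{Q\text{ of class }L}|Q|\Bigr).
\end{equation}
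The vertices of $Q-\partial P$ are \emph{inner}. A witness is a
\emph{descendant} of another if its part is, and the \emph{gap} between them is
the difference of their levels.

Call a set $Y$ \emph{harmless} for $Q$ if $|Y\cap V(Q)|\le w/10$ and
$|Y\cap P|\le2bw$. In that case, let $P_Y$ be the component of $G[P]-Y$ that
contains most of $Q$. We say that $Q$ is \emph{$k$-universal} if the following
holds for each harmless $Y$, each graph $J$ with $P_Y\subseteq J\subseteq G-Y$
measured by $Q$, and each positive integer $k'\le k$.
\begin{quote}
Every set of at most $4k'$ vertices with rank at least $2k'$ in $J$ has a subset
of size $k'$, such that every $k'$-pattern has a rooted model in $J$ for every
placement of its roots in this subset.
\end{quote}

\begin{lemma}\label{lem:base}
Every witness of class $L$ is $\Omega(k_0/L)$-universal, and none is
$k_0$-universal.
\end{lemma}

\begin{proof}
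Take $\lambda=10|Q|/w$ and a best set $C$ avoiding the given set, so that
$p(C)\le w/5$. Take $k'$ disjoint paths from the given set to a set
$Z^*\subseteq N(C)$. In $J[C\cup Z^*]$ the set $Z^*$ is free, and the counted
vertices induce a $(w/2)$-solid host by (W1). Now Lemma~\ref{lem:embed}(b) gives
the first claim. For the second, take $Y=\emptyset$ and $J=G$, and use
Lemmas~\ref{lem:free}(b) and~\ref{lem:pattern}(a).
\end{proof}

\subsection{Combining Witnesses}

We now use a witness to wire several of its descendants together. The idea of
joining many well-connected pieces by disjoint paths is familiar from the work
of Chekuri and Chuzhoy~\cite{CC}.

Let $\eta>0$ be a sufficiently small absolute constant. Fix a class
$L\le\eta^2\ell$, and consider only witnesses of this class. Put
$j_0=\lceil\eta^{-1}\log L\rceil$. Two levels with gap $j$, the lower having
strength $w'$, are \emph{close} if
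\begin{equation}\label{eq:close}
w'\ge64^jk_0,\qquad\text{or}\qquad w'\ge j^{10}k_0\ \text{ and }\ j\le\eta\ell/L.
\end{equation}
A descendant $Q'$ of $Q$ is \emph{attached} to $Q$ if their levels are close,
their gap $j$ is at least $j_0$, and $Q$ contains at least $|Q'|/j^2$ inner
vertices of $Q'$.

\begin{lemma}\label{lem:double}
Let $k\le k_0$. If at least half of the vertices of $Q$ are inner vertices of
$(k/2)$-universal witnesses attached to $Q$, then $Q$ is $k$-universal.
\end{lemma}

\begin{proof}
Here $o(x)$ denotes a quantity whose ratio to $x$ tends uniformly to $0$ as
$\eta\to0$. Fix $Y$, $J$, $k'$ and a set $Z_0$ as in the definition of
universality. We may assume $k'=k$, and by Lemma~\ref{lem:base} that
$k\ge m^{0.9}$. Put $n=|Q|$. Call the attached $(k/2)$-universal witnesses
\emph{candidates}.

First we choose a gap. There is some $j\ge j_0$ with this property:
\begin{enumerate}
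\item[($*$)] if $|X|\le w/j^2$, then the large component of $Q-Y-X$ contains at
least $n/j^2$ inner vertices of candidates with gap $j$.
\end{enumerate}
Otherwise, delete $Y$ and one offending set $X$ for each $j$. By (W1), a
component with at least $9n/10$ vertices remains. Only $o(n)$ of them are inner
vertices of candidates, contrary to the hypothesis.

From now on, candidates have gap $j$. They have strength $w'=w/8^j$ and
$\Theta(n/64^j)$ vertices. They are attached and have no inner vertex in common,
so there are $O(j^264^j)$ of them. In the first case of \eqref{eq:close} let $R$
be a large constant, and in the second let $R=\lfloor8^j/j^3\rfloor$. Then
$\log R\le3\eta\ell/L$, so $R\le m^{0.1}$ and Lemma~\ref{lem:pattern}(b) applies
with $s\le k/2$. Put $t=8s$, $\beta=w/(10j^2)$ and $\lambda=n/\beta$. In both
cases,
\begin{equation}\label{eq:small}
t=o\bigl(w'/(j^68^j)\bigr),\qquad Rw'=o(\beta),\qquad k=O(Rt)=o(\beta).
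\end{equation}

Next we set aside $2R$ disjoint subgraphs of $J$, one per round. Let $C$ be a
best set avoiding $Z_0$. Take $2k$ disjoint paths $B_z$ from vertices $z\in Z_0$
to $N(C)$, and grow each to load at least $\beta/(2k)$. We will have
$p(C)\le4\beta$ throughout.

Consider round $a$, and put $Y'=Y\cup N_J(C)$. By ($*$), there are
$\Omega(64^j/j^2)$ candidates $Q'$ with $\Omega(|Q'|/j^4)$ vertices in the large
component of $Q-Y'$. That component lies in $C$ and in $P_Y$. We have
$|Y'\cap P|=O(w)$. By (W3) and averaging, one of these candidates $Q'$, with
part $P'$, satisfies
\[
|Y'\cap V(Q')|+|Y'\cap(P'\setminus\partial P')|=O(Lj^2w'/8^j)=o(w'/j^4).
\]
We may also require that $P'\setminus\partial P'$ contains at most half of $Q$,
as this excludes at most one candidate. Thus $Y'$ is harmless for $Q'$. Put
$K=P'_{Y'}$. By (W1), $K$ meets the large component of $Q-Y'$, and so
$K\subseteq J[C]$. Let $C'$ be a best subset of $C\setminus\partial P'$. Then
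$C'$ avoids $P'$, and $p(C')\le p(C)+bw'$. Let $W$ be the set of size $t$ given
by Lemma~\ref{lem:free}(b) for $K$ measured by $Q'$.

We claim that $J[C\setminus C']$ has $t$ disjoint paths from $W$ to $N(C')$. Let
$S\subseteq C\setminus C'$ with $|S|<t$. The large component of $K-S$ meets $W$,
and by (W1) it misses $o(|Q'|/j^4)$ vertices of $Q'$. The large component of
$J[C]-S$ contains $C'$. By \eqref{eq:tight} and \eqref{eq:small}, it misses at
most $\lambda t=o(|Q'|/j^4)$ counted vertices of $C$. So these two components
intersect, and Menger's theorem proves the claim.

Augment these paths from $N(C)$ in the network of Lemma~\ref{lem:paths}. We
obtain disjoint paths to $N(C')$ from all of $W$ and from all but at most $t$
vertices of $N(C)$. Discard the paths from $N(C)$ that meet $K$. Each of them
meets $\partial P'$ or starts in $Y'\cap P'$, so at most $3bw'$ are discarded.
Extend the sets $B_z$ along the remaining paths from $N(C)$, and replace $C$ by
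$C'$.

Let $J_a$ be the union of $K$ and the paths from $W$, measured by $Q'$. Let
$Z_a$ be the set of the $t$ ends of these paths. Any $4s$ vertices of $Z_a$ have
rank at least $2s$ in $J_a$. Indeed, suppose that a large set avoids them and
has neighbourhood $S$ with $|S|<2s$. By the choice of $W$, at most $|S|$ of
their paths start outside that set, and the others meet $S$, which is
impossible. To end the round, put $B_z=\{z\}$ for each $z\in Z_a$, and grow it
to load at least $\beta/(2Rt)$.

Over all rounds, $p$ stays below $4k+3\beta+2Rbw'\le4\beta$, and the total load
lost is at most $2R(t+3bw')=o(\beta)$. So at the end, at least $k$ vertices of
$Z_0$ have sets of positive load. For at least $R$ indices $a\ge1$, say
$1,\dots,R$, so do at least $4s$ vertices of $Z_a$. Let $Z_0'$ consist of $k$
such vertices of $Z_0$. For $1\le a\le R$, universality gives a set $Z_a'$ of
$s$ such vertices of $Z_a$, on which every $s$-pattern can be rooted in $J_a$.

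Finally, let $F$ be a $k$-pattern with its roots placed in $Z_0'$. Take
$F_1,\dots,F_R$ from Lemma~\ref{lem:pattern}(b), with their pendant roots. Say a
root $z$ of $F$ lies in $F_{a_1},F_{a_2},\dots$, where $a_1<a_2<\cdots$. We need
a \emph{link} from the position of $z$ in $Z_0'$ to the copy of $z$ in
$F_{a_1}$, and a link from $z'$ in $F_{a_i}$ to $z$ in $F_{a_{i+1}}$ for each
$i$. For $0\le a<a'\le R$, reserve one vertex in $Z_a'$ and one in $Z_{a'}'$ for
each link between the indices $a$ and $a'$. When $a=0$, use the prescribed
positions. No vertex need be reserved twice.

Represent each reserved vertex $z$ by a vertex of $B_z\cap N(C)$, and let $Z^*$
be the set of representatives. In $J[C\cup Z^*]$ the set $Z^*$ is free, and the
counted vertices induce a $(w/2)$-solid host. Also
\[
n\,|Z^*|\log\bigl(2(R+1)^2\bigr)
=O\Bigl(\frac{Lw^2}{\Phi}\cdot k_0\cdot\frac{\eta\ell}{L}\Bigr)=o(w^2).
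\]
By Lemma~\ref{lem:route}, disjoint paths match up the vertices reserved for each
pair $a<a'$. Assign the links to these paths, according to the end in $Z_0'$
when $a=0$. Place the roots of each $F_a$ in $Z_a'$ accordingly, and take a
rooted model in $J_a$. These models, the paths, and the sets $B_z$ of the
reserved vertices together form a rooted model of $F$ in $J$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
By Lemma~\ref{lem:split}, it suffices to show that \eqref{eq:sum} is
$O(\Phi|G|)$. Witnesses of one level have no inner vertex in common, so their
total size is $O(|G|)$. Hence the classes $L>\eta^2\ell$ contribute
$O(\Phi|G|)$. We show that the witnesses of each class $L\le\eta^2\ell$ have
total size $O(|G|\log^3L)$. This suffices, since $L$ runs over powers of $2$.

Divide the levels into intervals. Cut $[0,\eta\ell/L]$ in two at $4\log\ell$,
and cover the higher levels by $O(\log L)$ intervals $(y,3y/2]$. By (W2), any
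two levels in one interval are close. Indeed, in the three cases we have
$w'/k_0\ge\ell\ge j^{10}$, $w'/k_0\ge\ell^{12}\ge j^{10}$, and
$w'/k_0\ge8^y\ge64^j$.

The \emph{type} of a witness is the least integer $d\ge0$ for which it is
$(k_0/2^d)$-universal. By Lemma~\ref{lem:base}, $1\le d=O(\log L)$. Keep only
the witnesses of one type in one interval, and let $M$ be their total size. By
Lemma~\ref{lem:double} and (W2), each $Q$ has at least $|Q|/4$ inner vertices
that are not inner in any witness attached to it. Each witness has at most one
ancestor per level. So, summed over all $Q$, at most
$M\sum_{j\ge j_0}j^{-2}\le M/8$ of these vertices are inner in an unattached
descendant with gap at least $j_0$. This leaves at least $M/8$ pairs $(v,Q)$ in
which $v$ is inner in $Q$ but in no descendant with gap at least $j_0$. The
witnesses in which $v$ is inner form a chain, so $v$ is in at most $j_0$ pairs.
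Thus $M\le8j_0|G|=O(|G|\log L)$, as required.
\end{proof}

\section{Planar Decompositions and Minor Crossing Number}

A graph is \emph{$k$-near embeddable} in a surface if, after deleting at most
$k$ \emph{apex} vertices, it is the union of an embedded graph $G_0$ and at most
$k$ pairwise disjoint \emph{vortices}. Each vortex has its own disc, which meets
$G_0$ exactly in some boundary vertices $x_1,\dots,x_t$, in this order. The
vortex shares just these vertices with $G_0$, and has a path decomposition
$W_1,\dots,W_t$ with $x_i\in W_i$ and $|W_i|\le k$.

\begin{theorem}[\cite{GSW}]\label{thm:structure}
If $H'$ is non-planar, then every $H'$-minor-free graph is obtained by
clique-sums from graphs that are $O(|H'|^{2300})$-near embeddable in surfaces in
which $H'$ does not embed.
\end{theorem}

Djidjev and Venkatesan~\cite{DVe} proved that a subcubic graph with $N$ vertices
and Euler genus $g$ can be made planar by deleting $O(\sqrt{gN})$ edges. The
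next lemma is proved in \cite{DV} for orientable surfaces.

\begin{lemma}\label{lem:genus}
A subcubic graph with $N$ vertices and Euler genus at most $g$, where $g\ge1$,
has crossing number $O(gN)$.
\end{lemma}

\begin{proof}
Assume $g\le N$, and put $t=\lceil\sqrt{N/g}\rceil$. Delete $O(\sqrt{gN})$ edges
to make the graph planar. By Baker's layering~\cite{Baker}, delete $O(N/t)$ more
to make each component $t$-outerplanar. Draw the components side by side.
Reinsert each deleted edge along a curve that crosses as few undeleted edges as
possible. A route through the outer face shows that this number is $O(t)$.
Subject to this, minimise the crossings between reinserted edges. By exchanging
arcs, any two of them cross at most once.
\end{proof}

\begin{lemma}\label{lem:bond}
Let a connected subcubic planar graph on $N$ vertices have non-negative vertex
weights, each at most $1/4$, with sum $1$. Then deleting $O(\sqrt N)$ edges
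leaves exactly two components, each of weight at least $1/4$.
\end{lemma}

\begin{proof}
If no bridge works, orient each bridge towards its heavier side, and let $B$ be
a $2$-edge-connected component that is a sink. Move the weight beyond each
bridge at $B$ to its end in $B$. Then $B$ is not a single vertex, so it is
$2$-connected, and all its weights are below $1/2$. Its dual, with each edge
subdivided, is a $2$-connected plane graph with weighted faces of length at most
$6$. By Miller's theorem~\cite{Miller}, such a graph has a cycle of length
$O(\sqrt N)$ with weight at most $2/3$ on each side. Delete the corresponding
edges of $B$.
\end{proof}

The next lemma is a division in the sense of Frederickson~\cite{Fred}. The
pieces are large enough that apex vertices and vortices affect only the additive
terms.

\begin{lemma}\label{lem:torso}
Let a graph on $N$ vertices be $k$-near embeddable in a surface of Euler genus
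at most $g$, where $2\le g\le k$. Then its cliques have size $O(k)$, and there
are sets $\partial_i\subseteq V_i$ of vertices such that:\\
\textup{(a)} $|V_i|=O(k^5)$, every clique lies in some $V_i$, and
$V_i\cap V_j\subseteq\partial_i$ for $i\ne j$;\\
\textup{(b)} $\sum_i|\partial_i|^2=O(N+k^{10})$;\\
\textup{(c)} the sets $\partial_i$ occur as distinct bags in a planar
decomposition, of cost $O(gN+k^{10})$, of the edgeless graph on
$\bigcup_i\partial_i$.
\end{lemma}

\begin{proof}
Add edges outside the discs so that $G_0$ is connected. Take a bag $\{v\}$ for
each vertex of $G_0$, and subdivide each edge $uv$ by a bag $\{u,v\}$. In the
disc of each vortex, draw the path $W_1,\dots,W_t$ near the boundary and join
$W_i$ to $\{x_i\}$. Call the edges of these paths \emph{heavy}. Replace each bag
of degree greater than $3$ by a path of copies. We obtain a connected subcubic
embedded graph $\Gamma$ with $O(N+g)$ bags.

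We put all cliques into bags by a degeneracy argument, as in \cite{WT}. By
Euler's formula, the largest subgraph of $G_0$ with minimum degree at least $7$
has at most $6g$ vertices. Let $A$ consist of these and the apex vertices. Order
the other vertices so that each has at most six later neighbours in $G_0-A$. To
each bag add $A$, and these later neighbours of its members. Now $\Gamma$ is a
decomposition. In any clique, repeatedly choose the first remaining vertex
outside $A$ and discard its later $G_0$-neighbours. The chosen set is at most
one vertex or is a clique of a vortex, so it lay in one of the original bags.
Thus every clique lies in a bag. Bags have size $O(k)$, and the ends of a
non-heavy edge share at most $14$ vertices outside $A$.

Put $r=k^4$ and $p_0=N/r+gr$. We delete edges of $\Gamma$ in three phases, and
call the components \emph{regions}. First delete $O(\sqrt{g|\Gamma|})=O(p_0)$
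edges to make the regions planar. Then split each region with more than $r$ bags
by Lemma~\ref{lem:bond}, with equal weights, and repeat. Now there are $O(p_0)$
regions and $O(p_0\sqrt r)$ deleted edges. The \emph{weight} of a region is the
number of ends of deleted edges in it, with heavy edges counted $k$ times. In
the third phase, while some region has weight greater than $\gamma\sqrt r$,
split it by Lemma~\ref{lem:bond} with respect to this weight. Here $\gamma$ is a
large constant.

Whenever there are $p$ regions, each heavy path passes between regions at most
$2(p+g)$ times. To see this, join the centre of its disc to each maximal subpath
that lies in one region, contract the regions, and keep only the new edges. This
gives an embedded bipartite multigraph on at most $p+1$ vertices. Consecutive
edges at the centre are not parallel, except perhaps the first and the last, so
Euler's formula gives the bound.

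Hence after $j$ splits in the third phase, the total weight is
$O((p_0+j)(\sqrt r+k^2))=O((p_0+j)\sqrt r)$. But at least $j$ regions have
weight at least $\gamma\sqrt r/4$. So the phase ends with $O(p_0)$ regions.

Let $V_i$ be the union of the bags in the $i$-th region. Let $\partial_i$
consist of $A$ and the sets $X\cap Y$ over edges $XY$ leaving this region. Then
$|\partial_i|=O(\sqrt r)$, and (a) and (b) hold. Contract each region to the bag
$\partial_i$, and delete loops and parallel edges. Make the resulting
decomposition subcubic as before. It has $O(p_0)$ bags, so by
Lemma~\ref{lem:genus} it can be drawn with $O(gp_0)$ crossings. Replace each
crossing of edges $XY$ and $X'Y'$ by the bag $(X\cap Y)\cup(X'\cap Y')$. The
cost is $O(gp_0r)$, which proves (c).
\end{proof}

\begin{lemma}\label{lem:global}
Every $H$-minor-free graph $G$ has a planar decomposition of cost $O(\Phi|G|)$.
\end{lemma}

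\begin{proof}
Apply Theorem~\ref{thm:structure} to the disjoint union $H'$ of $H$ and $K_5$.
Using one handle per edge, $H'$ embeds in every surface of Euler genus greater
than $g:=2m+20$. So $G$ has a tree decomposition in which each bag spans a
supergraph that is $k$-near embeddable with Euler genus at most $g$, and in
which the intersections with adjacent bags are cliques. We may assume that $k$
is at least $g$ and at least a large constant, and that $k\le(4m)^{O(1)}$. If
all bags have fewer than $k^{10}$ vertices, apply Lemma~\ref{lem:local}.

Otherwise \emph{mark} the bags of size at least $k^{10}$, and root the tree at
one of them. Each has at least half of its vertices outside its parent. Also
mark their lowest common ancestors. There are $O(|G|/k^{10})$ marked bags, of
total size $O(|G|)$. Subdivide each edge between marked bags by their
intersection. A \emph{branch} is a component of the unmarked bags. It has one
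marked parent and at most one marked child.

Apply Lemma~\ref{lem:torso} to each marked bag. Assign each neighbouring branch
to a set $V_i$ that contains its intersection with this bag. Let $G_i$ be the
subgraph of $G$ induced by $V_i$ and those of its branches that have no marked
child. It has treewidth $O(k^{10})$. Apply Lemma~\ref{lem:local} to $G_i$, with
$Z=V_i$ if a branch with a marked child is assigned to $V_i$, and with
$Z=\partial_i$ otherwise. Join the bag $Z$ to the bag $\partial_i$ from
Lemma~\ref{lem:torso}(c). Also apply Lemma~\ref{lem:local} to each branch with a
marked child, with $Z$ the union of its intersections with the two marked bags.
Join this bag $Z$ to the two bags $V_i$ to which the branch is assigned.

The result is a decomposition of $G$. It is planar, since all the joining edges
are bridges. The graphs to which we applied Lemma~\ref{lem:local} have total
size $O(|G|)$. So the cost is $O((\Phi+g)|G|)$, plus $O(k^{10})$ for each marked
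bag. This is $O(\Phi|G|)$, since $g=O(m)=O(\Phi)$.
\end{proof}

Lemmas~\ref{lem:draw} and~\ref{lem:global} together prove
Theorem~\ref{thm:main}. It remains to prove the lower bound. Counting arguments
of this kind are known to limit the minors of expanders; see \cite{CN}.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
For even $n$, form a cubic multigraph $G$ from a uniformly random perfect
matching of $3n$ half-edges. With probability bounded away from zero, $G$ is
simple and has bisection width $\Omega(n)$~\cite{Bol}. In that case
$\CR{G}=\Omega(n^2)$ for large $n$~\cite{PSS}. Every graph with a cubic graph as
a minor contains a subdivision of it, so $\MCR{G}=\Omega(n)\cdot|G|$. If
$n=2\lfloor m/4\rfloor$, then $G$ has fewer edges than $H$. This proves the
theorem unless $E:=\Phi-h\log h\ge200m$.

In that case choose $n$ with $E/50\le n\le E/40$, so that $n\ge4m$. A model of
$H$ gives a forest with one tree for each vertex of $H$. There are at most
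$n^h8^n$ ways to specify one vertex in each tree and the set of half-edges of
the forest. Expose the partners of these half-edges, and suppose that they form
such trees, of sizes $n_v$. At least $n$ half-edges remain, and they are matched
uniformly. So the $m$ required edges are present with probability at most
\[
\Bigl(\frac2n\Bigr)^m\prod_v(3n_v)^{\deg(v)}
\le\Bigl(\frac2n\Bigr)^m\prod_v\Bigl(\frac{3n\deg(v)}{2m}\Bigr)^{\deg(v)}
=\Bigl(\frac{18n}m\Bigr)^m2^{-\Phi},
\]
by the weighted arithmetic--geometric mean inequality. Since $n^h\le h^h2^n$ and
$(18n/m)^m\le2^{18n}$, the probability that $H$ is a minor of $G$ is at most
$2^{22n-E}\le2^{-18n}$. So some $H$-minor-free cubic graph $G$ has
$\MCR{G}=\Omega(E)\cdot|G|$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AST} N.~Alon, P.~Seymour and R.~Thomas. A separator theorem for
nonplanar graphs. \emph{J. Amer. Math. Soc.} 3 (1990), 801--808.
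\bibitem{Baker} B.~S.~Baker. Approximation algorithms for NP-complete problems
on planar graphs. \emph{J. ACM} 41 (1994), 153--180.
\bibitem{BFM} D.~Bokal, G.~Fijav\v{z} and B.~Mohar. The minor crossing number.
\emph{SIAM J. Discrete Math.} 20 (2006), 344--356.
\bibitem{BFW} D.~Bokal, G.~Fijav\v{z} and D.~R.~Wood. The minor crossing number
of graphs with an excluded minor. arXiv:math/0609707.
\bibitem{Bol} B.~Bollob\'as. The isoperimetric number of random regular graphs.
\emph{European J. Combin.} 9 (1988), 241--244.
\bibitem{CC} C.~Chekuri and J.~Chuzhoy. Polynomial bounds for the grid-minor
theorem. \emph{J. ACM} 63 (2016), article 40.
\bibitem{CRS} J.~Chen, R.~Rajaraman and R.~Sundaram. Meet and merge:
approximation algorithms for confluent flows. \emph{J. Comput. System Sci.} 72
(2006), 468--489.
\bibitem{CN} J.~Chuzhoy and R.~Nimavat. Large minors in expanders.
arXiv:1901.09349.
\bibitem{CLS} J.~Conroy, H.~Le and J.~Spalding-Jamieson. $K_h$-minor-free graphs
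have balanced separators of size $O(h\sqrt n)$. arXiv:2611.00663.
\bibitem{DVe} H.~N.~Djidjev and S.~M.~Venkatesan. Planarization of graphs
embedded on surfaces. \emph{Proc. WG 1995}, LNCS 1017, 62--72.
\bibitem{DV} H.~N.~Djidjev and I.~Vrt'o. Planar crossing numbers of graphs of
bounded genus. \emph{Discrete Comput. Geom.} 48 (2012), 393--415.
\bibitem{DKMW} V.~Dujmovi\'c, K.~Kawarabayashi, B.~Mohar and D.~R.~Wood. Tight
upper bounds on the crossing number in a minor-closed class. arXiv:1807.11617.
\bibitem{DN} Z.~Dvo\v{r}\'ak and S.~Norin. Treewidth of graphs with balanced
separations. \emph{J. Combin. Theory Ser. B} 137 (2019), 137--144.
\bibitem{Fred} G.~N.~Frederickson. Fast algorithms for shortest paths in planar
graphs, with applications. \emph{SIAM J. Comput.} 16 (1987), 1004--1022.
\bibitem{GSW} M.~Gorsky, M.~T.~Seweryn and S.~Wiederrecht. Polynomial bounds for
the graph minor structure theorem. arXiv:2504.02532.
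\bibitem{Le} H.~Le. A separator for minor-free graphs beyond the flow barrier.
arXiv:2605.05494.
\bibitem{Lin} X.~Lin. On separators in $K_h$-minor-free graphs.
arXiv:2610.40270.
\bibitem{Miller} G.~L.~Miller. Finding small simple cycle separators for
2-connected planar graphs. \emph{J. Comput. System Sci.} 32 (1986), 265--279.
\bibitem{PSS} J.~Pach, F.~Shahrokhi and M.~Szegedy. Applications of the crossing
number. \emph{Algorithmica} 16 (1996), 111--117.
\bibitem{PRS} S.~Plotkin, S.~Rao and W.~D.~Smith. Shallow excluded minors and
improved graph decompositions. \emph{Proc. SODA 1994}, 462--470.
\bibitem{WTW} Weighted treewidth on minor-free graphs: combinatorics and
approximation. arXiv:2612.17200.
\bibitem{WT} D.~R.~Wood and J.~A.~Telle. Planar decompositions and the crossing
number of graphs with an excluded minor. \emph{New York J. Math.} 13 (2007),
117--146.
\end{thebibliography}
\end{document}
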